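\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bk}{\Bbbk}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\gR}{\mathbf{R}}
\newcommand{\gS}{\mathbf{S}}
\newcommand{\gA}{\mathbf{A}}
\newcommand{\gC}{\mathbf{C}}
\newcommand{\gP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}^f}
\newcommand{\End}{\mathrm{End}}
\renewcommand{\Bar}{\mathrm{Bar}}
\newcommand{\Cobar}{\mathrm{Cobar}}
\newcommand{\thick}{\mathrm{thick}}
\newcommand{\ann}{\mathrm{ann}}
\newcommand{\id}{\mathrm{id}}
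\newcommand{\lra}{\longrightarrow}

\title{Optimal Smith--Toda complexes for graded $E_2$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Randal-Williams has shown that, in positive characteristic, a graded $E_2$-algebra satisfying the standard connectivity estimate has higher-order homological stability of every slope less than 1. For $E_3$-algebras he also showed that the stabilisation maps of each slope can be made to commute. We remove the $E_3$ hypothesis, allow a connectivity estimate of any slope, and construct Smith--Toda complexes which use the least possible number of maps of every slope at once. This follows from a finite generation theorem for homotopy groups along lines parallel to a vanishing line.

We also prove that slopes of vanishing lines are quantised over every field and over the integers, and that $E_3$-algebras in characteristic zero have admissible Smith--Toda complexes.
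\end{abstract}

\maketitle

\section{Introduction}

\subsection{Premise}
Let $\gR$ be a graded $E_2$-algebra, such as the chains on a family of classifying spaces. In \cite{RW} Randal-Williams formulates a higher-order homological stability theorem for $\gR$ as a vanishing line for an iterated cofibre $\gR/(\alpha_1,\ldots,\alpha_r)$ of self-maps. His Theorem A produces such objects over a field of positive characteristic, with vanishing lines of any slope $<1$. It leaves several questions.
\begin{enumerate}[(i)]
\item Can the maps of a given slope be defined simultaneously, and be made to commute, when $\gR$ is only an $E_2$-algebra?
\item How many maps of each slope are necessary?
\item What survives with weaker connectivity assumptions, or with rational or integral coefficients?
\end{enumerate}
We answer the first two, and a large part of the third.

\subsection{Context and notation}
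We use the framework of \cite[Section 2]{RW}. Thus $\gR\in\mathsf{Alg}_{E_2}(\mathsf{D}(\bk)^\bZ)$, and an object $X$ has homotopy groups $\pi_{n,d}(X)$ in \emph{grading} $n$ and \emph{degree} $d$. It has a \emph{slope $\lambda$ vanishing line} if these vanish for $d<\lambda n+\kappa$, for some $\kappa$. It has \emph{finite type} if each is finitely generated. A self-map $S^{n,d}\otimes M\to M$ with $n>0$ has \emph{slope} $d/n$, and a \emph{Smith--Toda complex} is an $\gR$-module obtained from $\gR$ by taking the cofibre of such a self-map finitely many times. We write $\cA_\lambda$ for the class of finite $\gR$-modules with a slope $\lambda$ vanishing line.

Fix a real number $\theta>0$. Our axioms are:
\begin{enumerate}
\item[(C)] $\pi_{n,d}(\gR)=0$ if $n<0$ or $d<0$, and $\pi_{0,0}(\gR)=\bk$.
\item[(SCE$_\theta$)] $\pi_{n,d}(\bk\otimes_\gR\bk)=0$ for $d<\theta n$.
\item[(F$_\theta$)] $\pi_{n,d}(\bk\otimes_\gR\bk)$ is finite-dimensional for $d<\theta n+1$.
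\end{enumerate}
The axioms (C), (SCE), and (F) of \cite{RW} are the case $\theta=1$. Let $\Sigma_\theta$ be the set of fractions $d/n\in[0,\theta)$, with $n\geq 1$, such that either $d\geq\theta n-1$, or $d$ is even and $d\geq\theta n-2$. Its elements form an increasing sequence converging to $\theta$, and
$$\Sigma_1=\{0,\tfrac12,\tfrac23,\tfrac34,\ldots\}.$$
For $0\leq\lambda<\theta$ let $\lambda^+$ be the least element of $\Sigma_\theta$ which is $\geq\lambda$.

\subsection{An optimal higher-order homological stability theorem}

\begin{MainThm}\label{A}
Let $\bk$ be a field of positive characteristic and $\gR$ be an $E_2$-algebra satisfying (C), (SCE$_\theta$), and (F$_\theta$). There are integers $r_\mu\geq0$, for $\mu\in\Sigma_\theta$, such that for each $0\leq\lambda<\theta$ there is a Smith--Toda complex $\gR/(\alpha_1,\ldots,\alpha_r)$ with the following properties.
\begin{enumerate}[(i)]
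\item The slopes of the $\alpha_i$ are non-decreasing and lie in $\Sigma_\theta\cap[0,\lambda)$. Each $\mu$ in this set occurs exactly $r_\mu$ times.
\item It has a vanishing line of slope $\lambda^+$.
\item No $\alpha_i$ is nilpotent.
\item The maps $\alpha_s,\ldots,\alpha_t$ of any one slope come from an action of the $E_1$-algebra $\bk[\alpha_s,\ldots,\alpha_t]$ on the $\gR$-module $\gR/(\alpha_1,\ldots,\alpha_{s-1})$. In particular they form a coherently commutative cube.
\item Every Smith--Toda complex with a slope $\lambda$ vanishing line uses at least $r_\mu$ maps of slope $\mu$, for each $\mu\in\Sigma_\theta\cap[0,\lambda)$.
\end{enumerate}
\end{MainThm}

\begin{rem}\mbox{}
\begin{enumerate}[(i)]
\item Theorem A of \cite{RW} treats $\theta=1$. It gives (i)--(iii) without the numbers $r_\mu$, and the cube in (iv) when $\gR$ is an $E_3$-algebra.
\item A route to (iv) for $E_2$-algebras is proposed in \cite[Remark 9.3]{RW}. It requires a finiteness statement for non-commutative Hopf algebras which turns out to be false, see Section \ref{sec:Hopf}.
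\item The range $\lambda<\theta$ cannot be extended, see Section \ref{sec:sharp}.
\end{enumerate}
\end{rem}

\subsection{Homotopy groups along a vanishing line}
Theorem \ref{A} is deduced from the following periodicity theorem. Given $\lambda$, write
$$L_\kappa(M):=\bigoplus_{d=\lambda n+\kappa}\pi_{n,d}(M).$$

\begin{MainThm}\label{B}
Let $\bk$ be a field of characteristic $p>0$, let $\gR$ satisfy (C), (SCE$_\theta$), and (F$_\theta$), and let $0\leq\lambda<\theta$. There is a polynomial ring $Z=\bk[z_1,\ldots,z_g]$, with generators of slope $\lambda$, such that for each $M\in\cA_\lambda$ the subring $Z_q:=\bk[z_1^q,\ldots,z_g^q]$ acts on $M$ in the homotopy category, for $q$ a large enough power of $p$. Furthermore:
\begin{enumerate}[(i)]
\item Given $M,M'\in\cA_\lambda$, for large $q$ all maps $S^{n,d}\otimes M\to M'$ are $Z_q$-linear.
\item $M$ has a vanishing line of slope $>\lambda$ if and only if every $z_i^q$ acts nilpotently.
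\item If $\gR$ has finite type then every $L_\kappa(M)$ is a finitely generated $Z_q$-module.
\end{enumerate}
\end{MainThm}

For $\gR$ of finite type it follows that along each line of slope $\lambda$ the numbers $\dim\pi_{n,d}(M)$ are eventually given by a quasi-polynomial in $n$. The number $r_\lambda$ then has a concrete meaning: it is the largest order of a pole at $1$ of the Hilbert series of an $L_\kappa(M)$ with $M\in\cA_\lambda$.

\subsection{Other coefficients}
In positive characteristic, and for $\theta=1$, the next result is the \emph{quantisation of vanishing lines} of \cite{RW}. There it is deduced from the existence of Smith--Toda complexes. Our proof does not use them.

\begin{MainThm}\label{C}
Let $\gR$ satisfy (C) and (SCE$_\theta$). Suppose either that $\bk$ is any field and (F$_\theta$) holds, or that $\bk=\bZ$ and $\gR$ has finite type. If $0\leq\lambda<\theta$ then every finite $\gR$-module with a slope $\lambda$ vanishing line has a slope $\lambda^+$ vanishing line.
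\end{MainThm}

For instance, when $\theta=1$, rational or integral homological stability with any slope $>\tfrac12$ implies stability with slope $\tfrac23$.

An example of Burklund \cite[Section 10.3]{RW} shows that over $\bQ$ one cannot ask for the $\alpha_i$ to be non-nilpotent, even for $E_\infty$-algebras. For $E_3$-algebras the complexes do exist once that requirement is dropped.

\begin{MainThm}\label{D}
Let $\bk$ be a field of characteristic zero, $\gR$ be an $E_3$-algebra satisfying (C), (SCE$_1$), and (F$_1$), and $0\leq\lambda<1$. There is a Smith--Toda complex with a slope $\lambda^+$ vanishing line whose maps have non-decreasing slopes in $\Sigma_1\cap[0,\lambda)$.
\end{MainThm}

We have not been able to decide whether Theorem \ref{D} holds for $E_2$-algebras.

\subsection{Method and earlier work}
We remove the $E_2$-cells of $\gR$ one at a time, while keeping their brackets with other cells, much as in Lazard elimination for free Lie algebras. Each removal exhibits an algebra as a kind of central extension of a simpler one. To such an extension we apply the transgression and ascending chain argument of Evens \cite{Evens} and Wilkerson \cite{Wilkerson}. Removing a cell can create infinitely many new ones, so we discard cells of large slope again after every step. This replaces the passage to a finite-dimensional Hopf algebra in \cite[Section 9]{RW}.

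Our handling of self-maps in Section \ref{sec:selfmaps} follows the pattern of Hopkins--Smith \cite[Section 3]{HS} and of \cite[Section 6]{RW}. For symmetric monoidal categories, central self-maps defined up to $p$-th powers are studied by Burklund--Hausmann--Levy--Meier \cite{BHLM}; our categories are not even braided. Wang \cite{Wang} has used the methods of \cite{RW} to construct explicit periodic families for $\mathrm{GL}_n(\bF_2)$. In the different setting of Hurwitz spaces and twisted homology of braid groups, Ma \cite{Ma1,Ma2} obtains staircase-shaped vanishing and stability ranges.

\section{Foundations}

From now on $\bk$ is a field of characteristic $p\geq0$, unless we say otherwise. The \emph{size} of a bidegree $(n,d)$ is $n+d$. We abbreviate $\pi_{*,*}$ to $\pi$, and write $U\leq V$ if $\dim U_{n,d}\leq\dim V_{n,d}$ for all $n$ and $d$.

\subsection{Modules and bar constructions}
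Call an object \emph{bounded below} if it vanishes for $n\ll0$, and in each grading vanishes for $d\ll0$. Call an augmented $E_1$-algebra $\gA$ \emph{connected} if it is bounded below and its augmentation ideal $\mathbf{I}$ has $\pi_{n,d}(\mathbf{I})=0$ for $n<0$, and for $n=0$ and $d\leq0$. A bounded below $\gA$-module $M$ then has a minimal cell structure, with cells indexed by a basis of $\pi(\bk\otimes_\gA M)$. So $M$ is zero (resp.\ finite) if this vector space is zero (resp.\ finite-dimensional), and for any right module $X$ we have
\begin{equation}\label{eq:cells}
\pi(X\otimes_\gA M)\leq\pi(X)\otimes\pi(\bk\otimes_\gA M).
\end{equation}
The same holds with left and right exchanged.

The functor $\Bar(\gA)=\bk\otimes_\gA\bk$ is symmetric monoidal and preserves geometric realisations, so preserves relative tensor products. On connected algebras it is inverse to $\Cobar$ \cite[Proposition 2.2]{RW}. We write $\sigma:\pi_{n,d}(\mathbf{I})\to\pi_{n,d+1}(\Bar(\gA))$ for the suspension map.

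\subsection{$E_2$-cells}
An $E_2$-algebra $\gR$ satisfying (C) has a minimal CW structure \cite[Theorem 11.21]{GKRW}. Its $(n,d)$-cells correspond to a basis of $\pi_{n,d+2}(\Bar^2(\gR))$, for $d\geq0$ \cite[Theorem 13.7]{GKRW}. Every cell has positive size, and we may take it to be attached to finitely many cells of smaller size. Write $e_s(\gR)$ for the number of cells of size $s$.

By the bar spectral sequence, (SCE$_\theta$) implies that all cells have $d\geq\theta n-1$, and then (F$_\theta$) implies that there are finitely many cells in each bidegree with $d<\theta n$. Conversely, if the cells of a CW algebra span a vector space $W$ then the skeletal filtration shows that $\pi$ of its bar construction is $\leq T(\Sigma W)$, the tensor algebra. Hence subcomplexes of $\gR$ inherit (C) and (SCE$_\theta$). They are again minimal, and finite subcomplexes have finite type.

\begin{defn}
A map $\gR'\to\gR$ is \emph{$\mu$-steep} if the homotopy groups of $\gR\otimes_{\gR'}\bk$ and of $\bk\otimes_{\gR'}\gR$ vanish for $d<\mu n$.
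\end{defn}

\begin{lem}\label{lem:steep}
Let $\gR$ satisfy (C) and (SCE$_\theta$), and $\mu\leq\theta$. If a subcomplex $\gR'$ contains all cells with $d<\mu n$, then $\gR'\to\gR$ is $\mu$-steep.
\end{lem}
\begin{proof}
Using the skeletal filtration, we may assume that the map is an inclusion $\mathbf{E}_2(W')\to\mathbf{E}_2(W)$ of free algebras. By F.~Cohen's calculation (\cite{CLM}, \cite[Section 16]{GKRW}), $\pi(\mathbf{E}_2(W))$ is free graded-commutative on classes obtained from basic Lie words by applying the operations $\xi$ and $\zeta$. Both relative tensor products therefore have homotopy free graded-commutative on those generators which involve a letter outside $W'$. Such a letter has $d\geq\mu n$. Bracketing with a further letter of bidegree $(n',d')$ adds $(n',d'+1)$, where $d'+1\geq\theta n'$. The operations send $(n,d)$ to $(pn,pd+p-1)$ and $(pn,pd+p-2)$. All of these preserve the inequality $d\geq\mu n$.
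\end{proof}

\subsection{Thick subcategories}
The finite $\gR$-modules form a monoidal category with duals \cite[Section 2]{RW}. We write $\otimes$ for $\otimes_\gR$, and choose the dual $M^\vee$ so that $M'\otimes M^\vee$ is the object of maps $M\to M'$. Thick subcategories are closed under all bigraded shifts, and $\thick(M)$ is the one generated by $M$. As the unit generates, we have $X\otimes Y\otimes X'\in\thick(X\otimes X')$ for all finite $X$, $Y$, and $X'$.

A \emph{$\lambda$-generator} is a Smith--Toda complex in $\cA_\lambda$ all of whose maps have slope $<\lambda$. A tensor product of $\lambda$-generators is another one. The following is standard, cf.\ \cite[Section 4.3]{RW}.

\begin{lem}\label{lem:thick}\mbox{}
\begin{enumerate}[(i)]
\item Given self-maps of the terms of a cofibre sequence $M'\to M\to M''$ which commute with its two maps, if the outer ones are nilpotent then so is the middle one.
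\item If $f$ is a nilpotent self-map of $M$ then $M\in\thick(M/f)$.
\item A self-map of slope $<\lambda$ of an $M\in\cA_\lambda$ is nilpotent.
\item If $N$ is a $\lambda$-generator and $M\in\cA_\lambda$ then $M\in\thick(M\otimes N)$. In particular $\thick(N)=\cA_\lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
In (i), one power of the middle map factors through $M'$ and another vanishes on $M'$. In (ii), $M$ is a retract of $M/f^k\in\thick(M/f)$ for large $k$. Part (iii) holds because $M\otimes M^\vee\in\cA_\lambda$. For (iv), apply (iii) and (ii) to $1_M\otimes\alpha$ for each map $\alpha$ used to build $N$.
\end{proof}

\subsection{Some commutative algebras}\label{sec:C}
Fix $n\geq1$ and $d\geq0$, and let $\Gamma=\bk[x]/(x^h)$ with $x$ primitive of bidegree $(n,d+1)$. Here $h=2$ if $d$ is even or $p=2$; otherwise $h=p$ if $p>0$, and $h=\infty$ if $p=0$. This Hopf algebra is commutative and cocommutative, so there are connected $E_\infty$-algebras
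$$\gP:=\Cobar(\Gamma),\qquad \gC=\gC_{n,d}:=\Cobar(\gP),$$
with $\bk\otimes_\gC\bk\simeq\gP$ and $\bk\otimes_\gP\bk\simeq\Gamma$. The cohomology of $\Gamma$ is
\begin{equation}\label{eq:P}
\pi(\gP)=\begin{cases}
\bk[t], & |t|=(n,d), \text{ if } h=2,\\
\Lambda[c]\otimes\bk[t], & |c|=(n,d),\ |t|=(pn,p(d+1)-2), \text{ if } h=p>2,\\
\Lambda[c], & |c|=(n,d), \text{ if } h=\infty.
\end{cases}
\end{equation}
Note that $t$ has even degree unless $p=2$. As $n$ is the lowest positive grading which occurs, there is a class $\eta\in\pi_{n,d-1}(\gC)$ with $\sigma\sigma(\eta)=x$, and $\sigma(\eta)$ generates $\pi_{n,d}(\gP)$.

\begin{lem}\label{lem:Kudo}
If $p>0$ then there are classes $\eta_j\in\pi(\gC)$ with $\sigma(\eta_j)=t^{p^j}$, for all $j\geq0$.
\end{lem}
\begin{proof}
This is Kudo's transgression theorem. All the algebras are defined over $\bF_p$, and $\sigma$ commutes up to sign with the Dyer--Lashof operations $Q^s$ and $\beta Q^s$ \cite[Section 3]{May}. Up to a unit, $t$ is $\sigma(\eta)$ if $h=2$, and is $\beta Q^{(d+1)/2}\sigma(\eta)$ otherwise (see \cite[Section 8.4]{RW}). Each $t^{p^{j+1}}$ is a Dyer--Lashof operation on $t^{p^j}$.
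\end{proof}

\section{Eliminating cells}

\begin{defn}
A map of $E_2$-algebras is \emph{elementary} if it has the form $\gS\to\bk\otimes_\gC\gS$, where $\gC=\gC_{n,d}$ for a bidegree with $\theta n-1\leq d<\theta n$, and $\gS$ is an $E_2$-algebra in $\gC$-modules equipped with a map $\gS\to\bk$ of such.
\end{defn}

For an elementary map $\gS\to\gR$, the augmentation of $\gS$ induces an $E_2$-map $\gR\to\bk\otimes_\gC\bk=\gP$, and
\begin{equation}\label{eq:fibre}
\bk\otimes_\gS\gR\simeq\gP\simeq\gR\otimes_\gS\bk
\end{equation}
as right and left $\gR$-modules respectively. The goal of this section is the following.

\begin{thm}\label{thm:chain}
Let $\gR$ satisfy (C), (SCE$_\theta$), and (F$_\theta$), and let $0\leq\mu<\theta$. There is a finite chain of $E_2$-algebra maps
$$\bk=\gR_0\lra\gR_1\lra\cdots\lra\gR_\ell=\gR,$$
each $\mu$-steep or elementary, such that the $\gR_i$ with $i<\ell$ have finite type and satisfy (C) and (SCE$_\theta$). If $\gR$ has finite type then $\ell$ can be bounded in terms of $\theta$, $\mu$, and finitely many of the numbers $e_s(\gR)$, independently of $\bk$.
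\end{thm}

The key step removes a single cell.

\begin{prop}\label{prop:elim}
Let $\gR=\gR'\cup^{E_2}_fD^{n,d}$ be a finite minimal CW algebra satisfying (C) and (SCE$_\theta$). Suppose that $d<\theta n$, and put $s=n+d$. There is an elementary map $\gS\to\gR$ such that:
\begin{enumerate}[(i)]
\item $\pi(\Bar(\gS))\to\pi(\Bar(\gR))$ is injective, and $\gS$ has finite type and satisfies (C) and (SCE$_\theta$);
\item $e_{s'}(\gS)=e_{s'}(\gR)$ for $s'<s$, and $e_s(\gS)=e_s(\gR)-1$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\gC=\gC_{n,d}$, and form $\gS$ by attaching an $(n,d)$-cell to $\gC\otimes_\bk\gR'$ along $f-\eta$, in the category of $E_2$-algebras in $\gC$-modules. Applying $\bk\otimes_\gC-$ kills $\eta$, so $\bk\otimes_\gC\gS\simeq\gR$. As $n>0$ the augmentation of $\gC\otimes_\bk\gR'$ extends over the cell, and $\gS$ is connected.

Write $B=\Bar(\gS)$. It is an $E_1$-algebra over $\gP$, and $\Bar(\gR)\simeq B\otimes_\gP\bk$. The class $\sigma(\eta)\in\pi_{n,d}(\gP)$ has the same image in $\pi(B)$ as $\sigma(f)\in\pi_{n,d}(\Bar(\gR'))$. The latter group vanishes, as $d<\theta n$, so
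\begin{equation}\label{eq:dies}
\sigma(\eta)\longmapsto0\in\pi(B).
\end{equation}
The bottom two cells of the $\gP$-module $\bk$ give a map $\gP/\sigma(\eta)\to\bk$, and by \eqref{eq:dies} the top cell splits off after applying $B\otimes_\gP-$. This gives a class $y\in\pi_{n,d+1}(\Bar(\gR))$ which is sent to $x$ by
$$\Bar(\gR)\lra\bk\otimes_B\Bar(\gR)\simeq\bk\otimes_\gP\bk\simeq\Gamma.$$
This map is $\Bar$ of the $E_2$-map $\gR\to\gP$, so it is multiplicative and sends $y^i$ to $x^i$. The $B$-module map
$$\bigoplus_{0\leq i<h}B\cdot y^i\lra\Bar(\gR)$$
is therefore an equivalence after applying $\bk\otimes_B-$, and hence is an equivalence. So $\pi(B)$ injects into $\pi(\Bar(\gR))$, and $\gS$ satisfies (SCE$_\theta$). The desuspension of the reduced homotopy of $B$ then has finite type, and lies in non-negative degrees and positive sizes. It follows that $\gS\simeq\Cobar(B)$ has finite type and satisfies (C).

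For (ii) we use $\Bar^2(\gR)\simeq\Bar^2(\gS)\otimes_\Gamma\bk$. The $\Gamma$-module $\bk$ has one cell of size $0$, one of size $s+2$ attached along $x$, and no others of size $\leq s+3$. The reduced homotopy of $\Bar^2(\gS)$ lies in sizes $\geq3$. So in sizes $\leq s+3$ the cofibre of $\Bar^2(\gS)\to\Bar^2(\gR)$ has a single class, of size $s+2$. Its boundary is the image of $x=\sigma\sigma(\eta)$, which vanishes by \eqref{eq:dies}. The long exact sequence now gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
There are finitely many bidegrees with $\theta n-1\leq d<\mu n$; let $s_0$ bound their sizes. By (F$_\theta$) the cells of $\gR$ in these bidegrees lie in a finite subcomplex, whose inclusion is $\mu$-steep by Lemma \ref{lem:steep}. So we may suppose that $\gR$ has finite type. We use induction on
$$e(\gR):=(e_1(\gR),\ldots,e_{s_0}(\gR))\in\mathbb{N}^{s_0},$$
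with the lexicographic order, which is a well-order.

If $e(\gR)=0$ then $\bk\to\gR$ is $\mu$-steep. Otherwise let $\gR''$ be the subcomplex of cells of size $\leq s_0$, and write $\gR''=\gR'\cup^{E_2}D^{n,d}$ with $D^{n,d}$ a cell of maximal size. If $d\geq\mu n$ then $\gR'\to\gR$ is $\mu$-steep and $e(\gR')<e(\gR)$. If $d<\mu n$ then $\gR''\to\gR$ is $\mu$-steep, and Proposition \ref{prop:elim} gives an elementary map $\gS\to\gR''$ with $e(\gS)<e(\gR)$. This completes the induction.

For the last claim, $\pi(\Bar(\gS))$ is bounded by the tensor algebra on the suspended cells of $\gR''$. By the bar spectral sequence, $e(\gS)$ is then bounded in terms of $e(\gR)$ alone. So each vector $e$ has finitely many possible successors, all smaller than $e$, and induction on $e$ bounds the length of the chain.
\end{proof}

\section{Quantisation of vanishing lines}

\begin{proof}[Proof of Theorem \ref{C}]
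Suppose first that $\bk$ is a field. Put $\mu=\lambda^+$, take the chain of Theorem \ref{thm:chain}, and call $d-\mu n$ the \emph{height} of a bidegree. Let $M\in\cA_\lambda$.

\begin{claim}
If $\pi(\bk\otimes_{\gR_i}M)$ lies in heights $\geq b$ then $\pi(\bk\otimes_{\gR_{i-1}}M)$ lies in heights $\geq b-2$.
\end{claim}
\begin{proof}[Proof of Claim]
Write $Y=\bk\otimes_{\gR_{i-1}}M\simeq(\bk\otimes_{\gR_{i-1}}\gR_i)\otimes_{\gR_i}M$. For a $\mu$-steep map the claim is immediate from \eqref{eq:cells}. For an elementary map, $Y\simeq\gP\otimes_{\gR_i}M$ by \eqref{eq:fibre}. The class $c$ in \eqref{eq:P}, if present, has height $\geq-1$. So if $t$ is absent, or has slope $\geq\mu$, then \eqref{eq:cells} puts $\pi(Y)$ in heights $\geq b-1$.

Otherwise the slope of $t$ lies in $\Sigma_\theta\cap[0,\mu)$, so is $<\lambda$. Applying \eqref{eq:cells} to the cells of the right $\gR_{i-1}$-module $\bk$, and using (SCE$_\theta$), shows that $Y$ has a slope $\lambda$ vanishing line. So for each $0\neq y\in\pi(Y)$ there is a $j\geq0$ with $t^jy\neq0$ and $t^{j+1}y=0$. Then $t^jy$ is the boundary of a non-zero class in $\pi(Y/t)$ of height
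$$\mathrm{height}(y)+(j+1)\,\mathrm{height}(t)+1\leq\mathrm{height}(y)+1.$$
But $Y/t\simeq(\gP/t)\otimes_{\gR_i}M$ has homotopy in heights $\geq b-1$, so $y$ has height $\geq b-2$.
\end{proof}

As $M$ is finite, $\pi(\bk\otimes_\gR M)$ lies in heights $\geq b$ for some $b$. By the Claim, $\pi(M)$ lies in heights $\geq b-2\ell$, as required.

Now let $\bk=\bZ$. For each prime $p$ the above applies to the algebra $\gR\otimes\bF_p$ and its module $M\otimes\bF_p$. The constant $b$ may be chosen independently of $p$. As $\gR$ has finite type, each $e_s(\gR\otimes\bF_p)$ is bounded independently of $p$, so $\ell$ is too. Thus all the $M\otimes\bF_p$ vanish below one line of slope $\mu$. Below this line the finitely generated group $\pi_{n,d}(M)$ is divisible by every prime, so is zero.
\end{proof}

\section{Natural self-maps}\label{sec:selfmaps}

In Sections \ref{sec:selfmaps}--\ref{sec:optimal} we suppose that $p>0$, fix $0\leq\lambda<\theta$, and let $q$ denote a power of $p$. In this section we reduce Theorem \ref{B} to the construction of finitely many self-maps of a single module.

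Let $\phi$ and $\psi$ be self-maps of finite modules $M$ and $N$, having the same bidegree, and of even degree if $p$ is odd. Write $\phi\sim\psi$ if the self-map $\phi\otimes1-1\otimes\psi$ of $M\otimes N$ is nilpotent. The two terms commute, so it is equivalent to ask that $\phi^q\otimes1=1\otimes\psi^q$ for large $q$.

\begin{lem}\label{lem:insert}
The relation $\phi\sim\psi$ is preserved by tensoring $\phi$ or $\psi$, on either side, with the identity map of a finite module.
\end{lem}
\begin{proof}
This is clear for the outer sides. For the inner sides, consider the finite modules $X$ for which $\phi\otimes1_X\otimes1-1\otimes1_X\otimes\psi$ is nilpotent. They form a thick subcategory by Lemma \ref{lem:thick} (i), and it contains $\gR$.
\end{proof}

\begin{defn}
A \emph{periodicity system} for $\gR$ is a $\lambda$-generator $N$, with self-maps $\psi_1,\ldots,\psi_g$ of slope $\lambda$, such that $\psi_i\sim\psi_i$ for each $i$ and
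$$K:=N\otimes N/\psi_1\otimes\cdots\otimes N/\psi_g$$
has a vanishing line of slope $>\lambda$.
\end{defn}

\begin{lem}\label{lem:natural}
Let $\psi$ be a self-map of a $\lambda$-generator $N$. Let $\phi$ and $\phi'$ be self-maps of $M,M'\in\cA_\lambda$ with $\phi\sim\psi$ and $\phi'\sim\psi$. Then there is a $q$ such that $(\phi')^qf=f\phi^q$ for all maps $f:S^{n,d}\otimes M\to M'$.
\end{lem}
\begin{proof}
For finite $X$, let $\delta$ be the operator $f\mapsto(\phi'\otimes1_X)f-f\phi$ on the bigraded group $[M,M'\otimes X]$. Then
$$H(X):=\delta^{-1}[M,M'\otimes X]$$
is a homological functor of $X$. By Lemma \ref{lem:insert}, for fixed $X$ and large $q$ we have
$$\delta^q(f)\otimes1_N=(1\otimes\psi^q)(f\otimes1_N)-(f\otimes1_N)(1\otimes\psi^q)=0.$$
Let $E=N\otimes N^\vee$. Under duality, $f\mapsto f\otimes1_N$ is the map induced by the unit $\gR\to E$, so $H(X)\to H(X\otimes E)$ is zero. For $X=E$ this map is split injective, as $E$ is a ring. Thus $H(E)=0$. As $N$ is a retract of $E\otimes N\in\thick(E)$, we get $H(N)=0$.

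Let $\alpha$ be one of the maps used to build $N$, a self-map of $N'$ say. It acts nilpotently on $H(N')$, as $1_{M'}\otimes\alpha$ is nilpotent by Lemma \ref{lem:thick} (iii). If $H(N'/\alpha)=0$ then it also acts invertibly, so $H(N')=0$. By downwards induction $H(\gR)=0$.

So the self-map $\delta$ of the finite module $M'\otimes M^\vee$ has trivial telescope, and is nilpotent by compactness. Finally, $\delta^q(f)=(\phi')^qf-f\phi^q$.
\end{proof}

Taking $M=M'$ shows that a self-map $\phi\sim\psi$ is unique, and central, after passing to a $q$-th power.

\begin{lem}\label{lem:exist}
Let $\psi$ be a self-map of a $\lambda$-generator $N$ with $\psi\sim\psi$. Then every $M\in\cA_\lambda$ has a self-map $\phi\sim\psi^q$, for some $q$.
\end{lem}
\begin{proof}
The class of such $M$ contains $N$ and is closed under shifts. By Lemma \ref{lem:thick} (iv) it suffices to show that it is closed under retracts and cofibres. A $q$-th power of $\phi$ commutes with all idempotents, so restricts to the required map on any retract. Given $f:M\to M'$ in the class, by Lemma \ref{lem:natural} we may take self-maps $\phi,\phi'\sim\psi^q$ which commute with $f$. Extend them to a map of cofibre sequences, with third map $\phi''$. Then $\phi''\otimes1-1\otimes\psi^q$ is nilpotent by Lemma \ref{lem:thick} (i).
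\end{proof}

\begin{prop}\label{prop:SystemImpliesB}
If $\gR$ satisfies (C) and has a periodicity system, then the conclusion of Theorem \ref{B} holds for it. Moreover if $M\in\cA_\lambda$ and $X$ is finite then, for large $q$, each $z\in Z_q$ acts on $M\otimes X$ as $z\otimes1$ and on $X\otimes M$ as $1\otimes z$.
\end{prop}
\begin{proof}
Give $z_i$ the bidegree of $\psi_i$, and let $z_i^q$ act on $M$ by a central self-map $\sim\psi_i^q$. Lemmas \ref{lem:natural} and \ref{lem:exist} show that this is possible, is unique after increasing $q$, and satisfies (i). The last claim follows from uniqueness and Lemma \ref{lem:insert}. By (i) and Lemma \ref{lem:thick} (i), an element which acts nilpotently on $M$ does so on every object of $\thick(M)$.

For the remaining parts, put
$$T_i=N\otimes N/\psi_1\otimes\cdots\otimes N/\psi_i\otimes N^{\otimes g-i}.$$
Then $T_0$ is a $\lambda$-generator and $T_g=K$. The module $T_i$ is the cofibre of the self-map $\tilde\psi_i=1\otimes\psi_i\otimes1$ of $T_{i-1}$, and for large $q$ the map $\tilde\psi_i^q$ is the action of $z_i^q$.

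One direction of (ii) is Lemma \ref{lem:thick} (iii). Conversely, suppose that all $z_i^q$ act nilpotently on $M$. Then $1\otimes\tilde\psi_i$ is nilpotent on $M\otimes T_{i-1}$ for each $i$, so
$$M\in\thick(M\otimes T_0)=\thick(M\otimes K)\subseteq\thick(K).$$
Hence $M$ has a vanishing line of slope $>\lambda$.

The modules satisfying (iii) form a thick subcategory, by (i) and because $Z_q$ is Noetherian. So it suffices to treat $T_0$. Each $L_\kappa(T_g)$ is finite-dimensional, because $T_g$ has finite type and a steeper vanishing line. If $L=L_\kappa(T_{i-1})$ then $L/\tilde\psi_iL$ embeds in $L_\kappa(T_i)$, which by downwards induction is finitely generated. Hence $L/z_i^qL$ is finitely generated. The gradings of $L$ are bounded below, so $L$ is finitely generated by the graded Nakayama lemma.
\end{proof}

\section{Existence of periodicity systems}

By Proposition \ref{prop:SystemImpliesB}, the following proves Theorem \ref{B}.

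\begin{thm}\label{thm:systems}
If $\gR$ satisfies (C), (SCE$_\theta$), and (F$_\theta$) then it has a periodicity system.
\end{thm}

Choose $\mu$ with $\lambda<\mu<\theta$. We argue by induction along the chain of Theorem \ref{thm:chain}. For the algebra $\bk$ we take $N=\bk$ and $g=0$. So let $\gS\to\gR$ be a $\mu$-steep or elementary map, with $\gS$ of finite type, and let $(N;\psi_1,\ldots,\psi_g)$ be a periodicity system for $\gS$.

Put $X=\gR\otimes_\gS N$. This is a Smith--Toda complex whose maps have slopes $<\lambda$. Base-change is monoidal, so the induced self-maps $\psi_i$ of $X$ still satisfy $\psi_i\sim\psi_i$.

\subsection{Base-change}\label{sec:basechange}
Suppose that the map is $\mu$-steep, or is elementary with $t$ of slope $>\lambda$. In either case $\gR\otimes_\gS\bk$ has a vanishing line of slope $>\lambda$. By \eqref{eq:cells}, $X$ has a slope $\lambda$ vanishing line and $\gR\otimes_\gS K$ has a steeper one. So $(X;\psi_1,\ldots,\psi_g)$ is a periodicity system.

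\subsection{A self-map with leading term a power of $t$}
From now on the map is elementary and $t$ has slope $\leq\lambda$. Let $E=\End_\gS(N)$ and $E'=\End_\gS(N\otimes N)$. As $\gS$ is an $E_2$-algebra in $\gC$-modules, these are $\gC$-algebras, and the two maps $-\otimes1,\,1\otimes-:E\to E'$ are $\gC$-linear. As $N$ is finite, applying $\bk\otimes_\gC-$ to them gives the corresponding maps $\End_\gR(X)\to\End_\gR(X\otimes X)$.

Apply Proposition \ref{prop:SystemImpliesB} to $\gS$, and choose $q$ so that $z\otimes1=1\otimes z$ on $N\otimes N$ for all $z\in Z_q$. Each $L_\kappa(E)$ and $L_\kappa(E')$ is a finitely generated $Z_q$-module under composition.

Let $u_i=\eta_i\cdot\id\in\pi(E)$, with $\eta_i$ as in Lemma \ref{lem:Kudo}. It has bidegree $p^i|t|-(0,1)$. We claim that for some $j$ there is a homogeneous relation
\begin{equation}\label{eq:relation}
u_j+\sum_{i<j}a_iu_i=0,\qquad a_i\in Z_q.
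\end{equation}
If $t$ has slope $<\lambda$ then $u_j=0$ for large $j$, by the vanishing line of $E$, and we take all $a_i=0$. If $t$ has slope $\lambda$ then all the $u_i$ lie in the Noetherian module $L_{-1}(E)$, so one of them lies in the submodule generated by its predecessors.

Let $F$ be the $\gC$-module obtained from $\gC$ by attaching cells along $\eta_0,\ldots,\eta_j$. The augmentation extends to a map $F\to\bk$. The induced map $\bk\otimes_\gC F\to\gP$ sends the cells to the classes $1$ and $\sigma(\eta_i)=t^{p^i}$. By \eqref{eq:relation} there is a class $\tilde\psi\in\pi(F\otimes_\gC E)$ whose image in $\pi((F/\gC)\otimes_\gC E)$ is $(a_0,\ldots,a_{j-1},1)$. Let
$$\psi\in\pi(\bk\otimes_\gC E)=\pi(\End_\gR(X))$$
be its image, a self-map of bidegree $p^j|t|$.

Let $V=\bk\otimes_\gS N$, which has finite-dimensional homotopy. Base-change along $\gR\to\gP$ is obtained by applying $\bk\otimes_\gC-$ to the $\gC$-algebra map $E\to\End_\bk(V)$. It gives a ring homomorphism
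$$\rho:\pi(\End_\gR(X))\lra\pi(\gP)\otimes\pi(\End_\bk(V)).$$
Let $J$ be the span of those tensors whose second factor has positive grading. It is closed under products and under multiplication by the central element $t$, and is nilpotent. Call a self-map $\chi$ of $X$ \emph{monic} if $\rho(\chi)\in t^m+J$ for some $m\geq1$.

By construction $\rho(\psi)$ is $t^{p^j}\otimes\id$ plus terms involving lower powers of $t$. By homogeneity those terms lie in $J$, so $\psi$ is monic.

\begin{lem}\label{lem:monic}
Let $\chi$ be monic and $Y=X/\chi$. Then $X\otimes Y$ has a slope $\lambda$ vanishing line, and $(\gR\otimes_\gS K)\otimes Y$ has a vanishing line of slope $>\lambda$.
\end{lem}
\begin{proof}
For large $a$ the element $\rho(\chi)^{p^a}$ is a power of $t$. So $\rho(\chi)$ acts on $\pi(\gP)\otimes\pi(V)$ injectively, with finite-dimensional cokernel. By \eqref{eq:fibre} this cokernel is $\pi(\gP\otimes_\gR Y)=\pi(\bk\otimes_\gS Y)$, so $Y$ is finite as an $\gS$-module.

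For a finite $\gS$-module $M$ the projection formula gives $(\gR\otimes_\gS M)\otimes_\gR Y\simeq M\otimes_\gS Y$, which therefore lies in $\thick(M)$. Apply this to $M=N$ and to $M=K$.
\end{proof}

\subsection{The case where $t$ has slope $<\lambda$}
Let $Y=X/\psi$. By Lemma \ref{lem:monic} the Smith--Toda complex $X\otimes Y$ is a $\lambda$-generator. Its self-maps $\psi_i\otimes1$ satisfy $\psi_i\otimes1\sim\psi_i\otimes1$ by Lemma \ref{lem:insert}. Deleting all copies of $Y$ but the last shows that
$$(X\otimes Y)\otimes(X/\psi_1\otimes Y)\otimes\cdots\otimes(X/\psi_g\otimes Y)\in\thick((\gR\otimes_\gS K)\otimes Y),$$
so this module has a vanishing line of slope $>\lambda$. Thus $(X\otimes Y;\psi_1\otimes1,\ldots,\psi_g\otimes1)$ is a periodicity system.

\subsection{The case where $t$ has slope $\lambda$}
Now $X$ is a $\lambda$-generator, by \eqref{eq:cells} and \eqref{eq:fibre}. We would like to add $\psi$ to the system, but do not know that $\psi\sim\psi$. We correct it by a second ascending chain argument.

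Since $a_i\otimes1=1\otimes a_i$, the class $\tilde\psi\otimes1-1\otimes\tilde\psi\in\pi(F\otimes_\gC E')$ vanishes in $\pi((F/\gC)\otimes_\gC E')$. It therefore comes from a class $\delta\in L_0(E')$, whose image in $\pi(\End_\gR(X\otimes X))$ is $\psi\otimes1-1\otimes\psi$. The powers $\delta^{p^i}$ lie in the Noetherian module $L_0(E')$, so there is a homogeneous relation
$$\delta^{p^l}+\sum_{i<l}b_i\delta^{p^i}=0,\qquad b_i\in Z_q.$$
Put $\psi_{g+1}=\psi^{p^l}+\sum_{i<l}b_i\psi^{p^i}$. The maps $\psi\otimes1$ and $1\otimes\psi$ commute, and $b_i\otimes1=1\otimes b_i$, so
$$\psi_{g+1}\otimes1-1\otimes\psi_{g+1}=\delta^{p^l}+\sum_{i<l}b_i\delta^{p^i}=0.$$
Each $b_i$ has positive grading and is defined over $\gS$, so $\rho(b_i)\in J$ and $\psi_{g+1}$ is monic. By Lemma \ref{lem:monic} the module $(\gR\otimes_\gS K)\otimes X/\psi_{g+1}$ has a vanishing line of slope $>\lambda$. Thus $(X;\psi_1,\ldots,\psi_{g+1})$ is a periodicity system. This finishes the proof of Theorem \ref{thm:systems}.

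\section{Optimal Smith--Toda complexes}\label{sec:optimal}

Let $\gR$ satisfy (C), (SCE$_\theta$), and (F$_\theta$). With $\mu$ as in the previous section, choose a finite subcomplex $\gR'$ containing all cells with $d<\mu n$, and a periodicity system $(N;\psi_1,\ldots,\psi_g)$ for it. By Lemma \ref{lem:steep} and Section \ref{sec:basechange}, this induces a system for $\gR$ and for every intermediate subcomplex. We use these systems, so that all these algebras have the same ring $Z$.

For $M\in\cA_\lambda$, let $\ann(M)$ be the set of $z\in Z$ such that $z^q$ acts as zero on $M$ for large $q$. It is a homogeneous radical ideal, and $\ann(M)\subseteq\ann(M')$ whenever $M'\in\thick(M)$. Define
$$r(M):=\text{the Krull dimension of }Z/\ann(M),$$
with $r(0)=0$. By Theorem \ref{B} (ii), $r(M)=0$ precisely when $M$ has a vanishing line of slope $>\lambda$. By Lemma \ref{lem:thick} (iv), every $\lambda$-generator attains the maximal value of $r$.

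\subsection{A lower bound}

\begin{lem}\label{lem:growth}
If $\gR$ has finite type and $M\neq0$, then $r(M)$ is the largest Krull dimension of the $Z_q$-modules $L_\kappa(M)$.
\end{lem}
\begin{proof}
These dimensions are clearly $\leq r(M)$. Suppose that they are all smaller, and let $\mathfrak{p}\supseteq\ann(M)$ be a homogeneous prime with $\dim Z/\mathfrak{p}=r(M)$. Then each $L_\kappa(M)$ is annihilated by a homogeneous element outside $\mathfrak{p}$. This property defines a thick subcategory, so it holds for $M\otimes M^\vee$. Hence some element outside $\mathfrak{p}$ annihilates $\id_M$, contradicting $\mathfrak{p}\supseteq\ann(M)$.
\end{proof}

\begin{prop}\label{prop:lower}
Let $M\in\cA_\lambda$, and suppose that an iterated cofibre $M/(\beta_1,\ldots,\beta_s)$ has a vanishing line of slope $>\lambda$. Then at least $r(M)$ of the $\beta_i$ have slope $\lambda$.
\end{prop}
\begin{proof}
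Suppose first that $\gR$ has finite type. It suffices to show that $r(M/\beta)\geq r(M)-1$ if $\beta$ has slope $\lambda$, and that $r(M/\beta)\geq r(M)$ otherwise. We may assume that $r(M)>0$, so $\lambda$ is rational.

If $\beta$ has slope $<\lambda$ then $M\in\thick(M/\beta)$, which suffices. In the other cases let $\kappa$ be least such that $L=L_\kappa(M)$ has dimension $r(M)$. This exists by Lemma \ref{lem:growth}, as the values of $\kappa$ which occur are discrete and bounded below.

If $\beta$ has slope $>\lambda$ then $L_\kappa(M/\beta)$ contains $L/\beta L_{\kappa'}(M)$ for some $\kappa'<\kappa$, and this still has dimension $r(M)$. If $\beta$ has slope $\lambda$ and grading $n$ then $L_\kappa(M/\beta)$ contains $L/\beta L$. The Hilbert series of $L$, in a variable $v$, is bounded coefficientwise by that of $L/\beta L$ divided by $1-v^n$. So $L/\beta L$ has dimension $\geq r(M)-1$.

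In general, all the maps $1\otimes\psi_i$ are nilpotent on $M/(\beta_1,\ldots,\beta_s)\otimes N$. The algebra $\gR$ is the filtered colimit of its finite subcomplexes containing $\gR'$. By compactness, the module $M$, the maps $\beta_i$, and these nilpotence relations descend to one such subcomplex $\gR''$. Write $M''$ for the resulting $\gR''$-module. The case already treated applies to $M''\otimes N$ and the maps $\beta_i\otimes1$, so at least $r(M''\otimes N)$ of them have slope $\lambda$. Annihilators can only grow under base-change, so
\[r(M''\otimes N)\geq r(M\otimes N)=r(M).\qedhere\]
\end{proof}

\subsection{Simultaneous stabilisation}

\begin{prop}\label{prop:upper}
Let $M\in\cA_\lambda$ and $r=r(M)$. There is an action on $M$ of a polynomial algebra $\bk[\alpha_1,\ldots,\alpha_r]$, with generators of slope $\lambda$, such that $M/(\alpha_1,\ldots,\alpha_r)$ has a vanishing line of slope $>\lambda$. Each $\alpha_i$ is non-nilpotent on $M/(\alpha_1,\ldots,\alpha_{i-1})$.
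\end{prop}
\begin{proof}
We may assume that $r>0$. Choose a homogeneous system of parameters $y_1,\ldots,y_r\in Z$ for $Z/\ann(M)$.

Suppose that $M$ has been made into a module over $\gR\otimes_\bk\bk[\alpha_1,\ldots,\alpha_{i-1}]$. The category of such modules is left tensored over $\gR$-modules, so $M$ has an endomorphism $\gR$-module $E_{i-1}$ in it. Suppose too that $E_{i-1}\in\cA_\lambda$, which holds for $E_0=M\otimes M^\vee$.

By Theorem \ref{B} (i) the forgetful map $E_{i-1}\to E_0$ is $Z_q$-linear for large $q$. So $\alpha_i:=y_i^q\cdot\id\in\pi(E_{i-1})$ lifts the action of $y_i^q$ on $M$. As $\bk[\alpha_i]$ is a free $E_1$-algebra, this class extends the action to $\bk[\alpha_1,\ldots,\alpha_i]$. The new endomorphism object $E_i$ is the fibre of the commutator $[\alpha_i,-]$ from $E_{i-1}$ to a shift of $E_{i-1}$, so lies in $\cA_\lambda$. This constructs the action.

We may take the cofibres of the $\alpha_i$ in any order, so $M/(\alpha_1,\ldots,\alpha_r)$ lies in $\thick(M/\alpha_i)$ for each $i$. Inverting $y_i^q$ kills the homotopy of $M/\alpha_i$, so $y_i\in\ann(M/\alpha_i)$. The annihilator of $M/(\alpha_1,\ldots,\alpha_r)$ thus contains $\ann(M)$ and all the $y_i$. Being radical, it contains all the $z_i$, and Theorem \ref{B} (ii) gives the vanishing line.

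If $\alpha_i$ were nilpotent on $M/(\alpha_1,\ldots,\alpha_{i-1})$ then $y_i$ would lie in the annihilator of this module, by Lemma \ref{lem:thick} (ii). The quotient of $M$ by the $\alpha_j$ with $j\neq i$ would then already have a vanishing line of slope $>\lambda$, contradicting Proposition \ref{prop:lower}.
\end{proof}

So $r(M)$ is the least number of slope $\lambda$ self-maps needed to improve the vanishing line of $M$. In particular it does not depend on our choices.

\subsection{Proof of Theorem \ref{A}}
Write $\Sigma_\theta=\{\mu_1<\mu_2<\cdots\}$. By (C) the module $M_1:=\gR$ has a slope $0$ vanishing line, so by Theorem \ref{C} it is a $\mu_1$-generator.

Given a $\mu_j$-generator $M_j$, work at the slope $\mu_j$ and put $r_{\mu_j}:=r(M_j)$. Let $M_{j+1}$ be the quotient of $M_j$ by the maps of Proposition \ref{prop:upper}. It has a vanishing line of slope $>\mu_j$, so by Theorem \ref{C} it has one of slope $\mu_{j+1}$, and is a $\mu_{j+1}$-generator. If $\lambda^+=\mu_k$ then $M_k$ satisfies (i)--(iv).

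For (v), let $T$ be a Smith--Toda complex with a slope $\lambda$ vanishing line, and let $\mu_j<\lambda$. Then $M_j\otimes T$ has a slope $\lambda$ vanishing line, and is an iterated cofibre of self-maps of $M_j$ with the same slopes as those defining $T$. By Proposition \ref{prop:lower}, at least $r_{\mu_j}$ of these have slope $\mu_j$.\qed

\section{Smith--Toda complexes in characteristic zero}

Here we prove Theorem \ref{D}. The map of operads $E_1\to E_3$ is formal in characteristic zero, by Turchin--Willwacher \cite{TW} over $\mathbb{R}$ and Fresse--Willwacher \cite{FW} over $\bQ$. On homology it factors through the commutative operad. So the underlying $E_1$-algebra of $\gR$ is equivalent to a bigraded cdga. The statement only involves that $E_1$-algebra, so we may take $\gR$ to be a minimal cdga $(\mathrm{Sym}(W),\partial)$. Then $\pi(\Bar(\gR))=\mathrm{Sym}(\Sigma W)$.

Call $n-d$ the \emph{depth} of a bidegree, and call a class \emph{even} or \emph{odd} according to its degree. The axioms say that $W$ lies in depths $\leq1$, and that its depth 1 part is finite-dimensional in each grading. Let $\lambda^+=\tfrac{w}{w+1}$. Choose a sub-cdga $\gA$ generated by finitely many basis elements of $W$, including all those of depth 1 and grading $\leq w$. The remaining generators have $d\geq\lambda^+n$. By \eqref{eq:cells} it suffices to construct the Smith--Toda complex over $\gA$ and then base-change.

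If $a$ is an even class of depth 1 or 2, then its cofibre is the cdga $\gA/a=\gA\otimes\Lambda[e]$ with $\partial e=a$. This is again free on finitely many generators of depth $\leq1$, so satisfies (C) and (SCE$_1$). We will repeatedly replace $\gA$ by such cofibres. The following parity argument controls the result.

\begin{lem}\label{lem:parity}
Suppose that in gradings $\leq m$ the cdga $\gA$ has no non-zero even classes of depth 1 or 2. Then in gradings $\leq m$ all non-zero classes have depth $\leq1$, and $\gA$ has a vanishing line of slope $\tfrac{m}{m+1}$.
\end{lem}
\begin{proof}
Compute $\Bar(\gA)$ by the bar complex of a minimal $A_\infty$-structure on $\pi(\gA)$. The letter $[b]$ has depth one less than $b$, the differential raises depth by one, and the homology vanishes in positive depths.

Suppose that $b\neq0$ has grading $\leq m$ and depth $j\geq2$, and has least size among such classes. The cycle $[b]$ is then the boundary of a sum of words of length $\geq2$ and depth $j-2$. Their letters come from classes of smaller size than $b$, so have depth $\leq0$. Hence $j=2$, and all these letters come from classes of depth 1. Those classes are odd, so the words are even, and therefore $b$ is even. This contradicts the hypothesis.

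It follows that in gradings $\leq m$ every word of depth 0 is built from classes of depth 1, and so is even. Thus in a minimal model of $\gA$, which has finitely many generators, those of depth 1 and grading $\leq m$ are odd. They generate a finite-dimensional exterior algebra, and all other generators have $d\geq\tfrac{m}{m+1}n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
For $m=0,1,\ldots,w$ we arrange that
\begin{enumerate}
\item[($*_m$)] $\gA$ has no non-zero even classes of depth 1 in gradings $\leq m$, or of depth 2 in gradings $\leq2m$.
\end{enumerate}
For $m=0$ this holds by (C). Suppose that ($*_{m-1}$) holds. By Lemma \ref{lem:parity} there are no classes of depth 2 in gradings $<m$.

If $m$ is odd, take the cofibre of a non-zero class in $\pi_{m,m-1}(\gA)$. The new generator has bidegree $(m,m)$, so gradings $<m$ are unchanged. By the long exact sequence the dimension of $\pi_{m,m-1}$ drops by one, and no classes of depth 2 are created in gradings $<2m$. Repeat this until $\pi_{m,m-1}(\gA)=0$.

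Then, for $m$ of either parity, kill $\pi_{2m,2m-2}(\gA)$ in the same way. This does not change gradings $<2m$, so we obtain ($*_m$).

All the classes used at this stage have slope $\tfrac{m-1}{m}<\lambda$. Once ($*_w$) holds, Lemma \ref{lem:parity} gives a vanishing line of slope $\tfrac{w}{w+1}$.
\end{proof}

\section{Miscellany}

\subsection{The range of slopes}\label{sec:sharp}
We adapt the example of \cite[Section 10.2]{RW}. Let $\theta=\tfrac{d+1}{n}$ be any positive rational number, $\bk=\bF_2$, and $\gR=\mathbf{E}_2(S^{n,d})$. This satisfies (C), (SCE$_\theta$), and (F$_\theta$). We have $\pi(\gR)=\bF_2[x_0,x_1,\ldots]$, where $x_i$ has slope $\nu_i=\theta-\tfrac{1}{2^in}$. The module $\gR/(x_0,\ldots,x_{i-1})$ has a vanishing line of slope $\nu_i$ but no steeper one, so $r_{\nu_i}\geq1$ for all $i$. By Theorem \ref{A} (v), no Smith--Toda complex has a slope $\theta$ vanishing line.

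\subsection{A non-commutative Hopf algebra}\label{sec:Hopf}
By \cite[Theorem 9.1]{RW}, a commutative connected graded Hopf algebra in positive characteristic is finite-dimensional if its primitives and indecomposables are. The approach to $E_2$-algebras suggested in \cite[Remark 9.3]{RW} needs this without commutativity. The following is a counterexample over any field.

Let $A=\bk\langle a,b,c\rangle$, with $a$ and $b$ primitive of degree 2 and
$$\Delta(c)=c\otimes1+a\otimes b+1\otimes c.$$
In the basis of $A^\vee$ dual to the words, let $\alpha$, $\beta$, and $\gamma$ be dual to $a$, $b$, and $ab$. Then $\alpha$ and $\beta$ are primitive and $\Delta(\gamma)=\gamma\otimes1+\alpha\otimes\beta+1\otimes\gamma$, so these three elements generate a Hopf subalgebra $H\subseteq A^\vee$. Its dual is a quotient of $A$, so is also generated by three elements. Thus the primitives and indecomposables of $H$ are finite-dimensional.

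The algebra $A^\vee$ acts on $A$ by $f\cdot x=(1\otimes f)\Delta(x)$, and
$$\gamma\cdot(c^iac^j)=\sum_{l=0}^{j-1}c^{i+l}ac^{j-1-l}.$$
Identifying $c^iac^j$ with $u^iv^j\in\bk[u,v]$, this is the operator
$$P(u,v)\longmapsto\frac{P(u,v)-P(u,u)}{v-u}.$$
It sends $(v-u)^k$ to $(v-u)^{k-1}$ for $k\geq1$. So $\gamma^k\neq0$ for all $k$, and $H$ is infinite-dimensional.

\end{document}
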